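\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Zero-pole interpolation and test divisors]{Zero-pole interpolation for
arbitrary vector bundles on a compact Riemann surface and test divisors for
the Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector bundles, zero-pole interpolation, Cauchy kernel, Fay identity,
theta divisor}

\maketitle

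ABSTRACT: Ball and Vinnikov solved the problem of constructing a meromorphic
map with prescribed simple zeros and poles between two flat vector bundles
lying off the theta divisor. We solve the problem for arbitrary vector bundles
and arbitrary multiplicities. The solution is given by a formula in Cauchy
kernels, and its existence is decided by a linear system attached to an
auxiliary divisor $D$. Off the theta divisor, this system says that the matrix
Fay identity holds at pairs of points of $D$. We determine exactly which
divisors $D$ give a valid criterion. In genus $g\ge1$, every set of $g+2$
points does, and a general set of $g+1$ points does not. The same condition
describes the finite sets on which the values of the Cauchy kernel determine
the bundle.

\section{Introduction}\label{S:intro}

On the Riemann sphere, recovering a matrix function from its zeros and poles is
a matter of linear algebra. The simplest version of the problem reads as
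follows. {\sl Let $\lambda^i$ and $\mu^j$ be finitely many distinct complex
numbers, let $x_i$ be nonzero rows, and let $u_j$ be nonzero columns. Find a
rational $r\times r$ matrix function $T$ with $T(\infty)=I$ whose only zeros
are simple zeros at the $\lambda^i$ in the directions $x_i$, and whose only
poles are simple poles at the $\mu^j$ in the directions $u_j$.} Such a function
exists precisely when the matrix
\[
\Gamma=\Big[\frac{x_iu_j}{\mu^j-\lambda^i}\Big]
\]
is square and invertible, and it is then written down in terms of
$\Gamma^{-1}$. The monograph \cite{BGR} proves this for arbitrary
multiplicities.

On a compact Riemann surface $X$ of genus $g$, one looks for a meromorphic map
$T\colon V\to W$ between two vector bundles. Trivial bundles were considered by
Ball and Clancey \cite{BC}, and kernel bundles of determinantal representations
by Ball and Vinnikov \cite{BV1}. The main theorem of \cite{BV} (Theorem 3.1
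there) unites these cases. It assumes that $V$ and $W$ are {\it acyclic}, that
is, $h^0=h^1=0$. Equivalently, they are flat bundles off the theta divisor,
twisted by a theta characteristic. Such bundles have Cauchy kernels $K(V;p,q)$
and $K(W;p,q)$. For simple zeros and poles, the solution with value $Q$ at a
point $q$ has the form
\begin{equation}\label{BVformula}
\begin{gathered}
T(p)=K_\omega(p,q)\,Q\,K(V;p,q)^{-1},\\
K_\omega(p,q)=K(W;p,q)-k(p)\Gamma^{-1}\ell(q),
\end{gathered}
\end{equation}
where $\Gamma$, $k$ and $\ell$ are built from $K(W;\cdot,\cdot)$ and the data
$\omega$. It exists when $\Gamma$ is invertible and residue conditions hold at
the poles of $K(V;\cdot,q)^{-1}$. These poles depend on $V$ and have to be
located first.

Ball, Clancey and Vinnikov \cite{BCV1,BCV2} later treated general
multiplicities when the bundles are trivial, or when one of them is an
unspecified flat bundle. Relation \eqref{BVformula} is a matrix form of Fay's
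trisecant identity. It and its relatives are studied in \cite{Fay,GP,Pol,BB}.

The first purpose of this paper is to solve the problem with both bundles
prescribed and with no restriction on the bundles or on the data (Theorem
\ref{T:main}). The bundles need not be acyclic, flat or semistable, and zeros
and poles of any multiplicities may coincide. The criterion is a linear system
attached to an auxiliary divisor $D$, which can be chosen independently of the
bundles, their rank and the data. For acyclic bundles it takes the following
form. {\sl Let $q^1,\dots,q^{g+2}$ be any distinct points other than the
interpolation nodes. A solution with prescribed invertible values $Q_i$ at the
$q^i$ exists if and only if $\Gamma$ is square and invertible and}
\[
Q_i\,K(V;q^i,q^j)=K_\omega(q^i,q^j)\,Q_j\qquad(i\ne j).
\]

The second purpose is to find all divisors $D$ that can replace
$q^1+\dots+q^{g+2}$. We call them {\it test divisors}. {\sl The condition is
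that $h^0(D)\ge2$ and that, for each of the finitely many coverings
$\pi\colon X\to Y$ of degree at least two through which the map defined by
$|D|$ factors, an explicit bundle $G_\pi$ on $Y$ has a subbundle of positive
degree.} When this fails, we construct two nonisomorphic acyclic bundles which
the criterion cannot distinguish (Theorem \ref{T:converse}). In particular, the
number $g+2$ is optimal on every surface of positive genus. It is shown in
\cite{BV} that an acyclic bundle is determined by the values of its Cauchy
kernel on a line section of a nodal plane model of $X$. We obtain the complete
list of finite sets with this property (Corollary \ref{C:invariants}).

Several ingredients come from earlier work. Zero-pole data are encoded by local
modules as in \cite{BGR,BV,BCV2}, and Lemma \ref{L:ML} extends the computation
of $\ker\Gamma$ in \cite{BV}. The key step, Proposition \ref{P:extension}, is
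Serre dual to the surjectivity of a multiplication map on sections. This
translation into extensions is the one used by Green and Lazarsfeld \cite{GL}.
For $\deg D\ge g+2$ the surjectivity follows from a theorem of Butler
\cite{Butler}, and for very ample $D$ it is a standard consequence of
Castelnuovo--Mumford regularity; see \cite{Buttinelli} for related results on
Ulrich bundles. To our knowledge, the exact condition on $D$ and its use in
interpolation are new. The proof of necessity uses Faltings' cohomological
characterization of semistability \cite{Faltings}.

Section \ref{S:cauchy} develops the Cauchy kernel formalism for arbitrary
bundles. Section \ref{S:int} defines test divisors and solves the interpolation
problem. Section \ref{S:converse} shows that no other divisor can be used.
Section \ref{S:values} applies the results to the values of the Cauchy kernel
and gives examples.

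\section{The Cauchy kernel and modifications of a vector bundle}
\label{S:cauchy}

We identify a holomorphic vector bundle $V$ on $X$ with its sheaf of sections,
and regard it as algebraic when convenient. We write $V_z$ for its stalk at
$z$, $\cM(V)$ for its space of meromorphic sections, and $\cM(X)$ for the
function field. Put $V^\dagger=V^\vee\otimes K_X$, where $K_X$ is the canonical
bundle. Then $h^1(V)=h^0(V^\dagger)$. As usual, $\chi(V)=h^0(V)-h^1(V)$.

Let $\mu_{\max}$ and $\mu_{\min}$ denote the extreme Harder--Narasimhan slopes.
Recall that $\Hom(V,W)=0$ if $\mu_{\min}(V)>\mu_{\max}(W)$, and that
$\mu_{\min}$ is additive under tensor products \cite[\S6.4]{Laz}. The
Riemann--Roch theorem, applied to quotients and subbundles, gives
\begin{equation}\label{slopes}
h^1(V)=0\ \Rightarrow\ \mu_{\min}(V)\ge g-1,\qquad
h^0(V)=0\ \Rightarrow\ \mu_{\max}(V)\le g-1.
\end{equation}
Thus acyclic bundles are semistable of slope $g-1$. Direct image under a finite
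map preserves $h^0$ and $h^1$.

A {\it modification} of a bundle $V$ of rank $r$ is a bundle $F$ whose stalks
$F_z$ are free $\cO_z$-modules of rank $r$ of meromorphic germs of $V$, with
$F_z=V_z$ for all but finitely many $z$. Then $\cM(F)=\cM(V)$, and $F^\dagger$
is a modification of $V^\dagger$.

\begin{lemma}\label{L:model}
Every bundle $V$ has an acyclic modification $U$ which agrees with $V$ near a
given finite set. One can take $U\subset V$ if $h^1(V)=0$, and $U\supset V$ if
$h^0(V)=0$.
\end{lemma}

\begin{proof}
If $s$ is a nonzero section of $V$, choose $z$ outside the finite set with
$s(z)\ne0$. Replace $V$ by the sheaf of sections whose value at $z$ lies in a
fixed hyperplane not containing $s(z)$. This lowers $h^0$ and $\chi$ by one and
leaves $h^1$ unchanged. Repeat at new points until $h^0=0$, and then apply the
same procedure to the Serre dual of the resulting bundle.
\end{proof}

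A {\it repartition} of $V$ is a family $v=(v_z)_{z\in X}$ of meromorphic germs
of $V$, all but finitely many of them holomorphic. Global meromorphic sections
are repartitions, and so are single germs extended by zero. For a modification
$F$, we write $v\in F$ if $v_z\in F_z$ for all $z$. Repartitions of $V^\dagger$
and $V$ are paired by
\[
\langle\eta,v\rangle=\sum_z\Res_z(\eta_zv_z).
\]
The pairing vanishes when both arguments are global. Moreover, $v\in F$ if and
only if $\langle\eta,v\rangle=0$ for all $\eta\in F^\dagger$.

Let $U$ be acyclic. By \cite[Theorem 2.1]{BV}, there is a unique meromorphic
section $K(U;p,q)$ of $U\boxtimes U^\dagger$ whose only singularity is a simple
pole on the diagonal with leading term $I\,dt(q)/(t(p)-t(q))$ in a local
coordinate $t$. This is the {\it Cauchy kernel}. For a repartition $v$, put
\[
(Cv)(p)=\sum_z\Res_{y=z}K(U;p,y)\,v_z(y),
\]
the sum being over the poles of $v$. Then $Cv$ is the unique global meromorphic
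section with $Cv-v\in U$. The corresponding operator for $U^\dagger$ is
\[
(C^\dagger\eta)(q)=-\sum_z\Res_{y=z}\eta_z(y)\,K(U;y,q).
\]

Now let $F$ be any modification of $U$. Choose germs
$u_1,\dots,u_{n_\infty}\in F$ giving a basis of $F/(F\cap U)$, and germs
$x_1,\dots,x_{n_0}\in F^\dagger$ giving a basis of
$F^\dagger/(F^\dagger\cap U^\dagger)$. The second space is dual to
$U/(F\cap U)$, so $\chi(F)=n_\infty-n_0$. Define a row, a column and an
$n_0\times n_\infty$ matrix by
\begin{equation}\label{Gamma}
k=[\,Cu_j\,]_j,\qquad \ell=[\,C^\dagger x_i\,]_i,\qquad
\Gamma_{ij}=-\langle x_i,Cu_j\rangle .
\end{equation}
For example, if $u_j=u/t$ at $\mu$ and $x_i=x\,dt/t$ at $\lambda\ne\mu$, then
$k_j=K(U;\cdot,\mu)u$, $\ell_i=-xK(U;\lambda,\cdot)$ and
$\Gamma_{ij}=-xK(U;\lambda,\mu)u$, in agreement with \cite{BV}. Germs with
poles of higher order produce derivatives of the kernel.

\begin{lemma}\label{L:ML}
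Let $v$ be a repartition. The global meromorphic sections $h$ with $h-v\in F$
correspond bijectively to the solutions $c\in\mathbf C^{n_\infty}$ of
$\Gamma c=\langle\ell,v\rangle$, by the formula $h=Cv-kc$. In particular,
$\dim\ker\Gamma=h^0(F)$.
\end{lemma}

\begin{proof}
We have $h-v\in F+U$ if and only if $h-v+\sum c_ju_j\in U$ for some $c$. This
$c$ is unique, and the condition says that $h=Cv-kc$. Now $F^\dagger$ is
spanned by the $x_i$ and by $F^\dagger\cap U^\dagger$, which annihilates $F+U$.
Hence $h-v\in F$ if and only if, in addition, $\langle x_i,h-v\rangle=0$ for
all $i$. Since $x_i-\ell_i\in U^\dagger$ and $Cv-v\in U$,
\[
\langle x_i,h-v\rangle=\langle\ell_i,Cv-v\rangle+(\Gamma c)_i
=-\langle\ell_i,v\rangle+(\Gamma c)_i .
\]
The last assertion is the case $v=0$.
\end{proof}

If $\Gamma$ is injective, choose a left inverse $\Gamma^-$ and set
\begin{equation}\label{KF}
K_F(p,q)=K(U;p,q)-k(p)\,\Gamma^-\ell(q).
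\end{equation}
The section $h$ of Lemma \ref{L:ML}, when it exists, is then unique. For $v$
with finite support it is given by
\begin{equation}\label{cauchyformula}
h(p)=\sum_z\Res_{y=z}K_F(p,y)\,v_z(y).
\end{equation}
If $\Gamma$ is square and invertible, then $F$ is acyclic. Taking for $v$ a
germ with a simple pole at a point where $F=U$, we get the matrix Fay identity
for arbitrary multiplicities:
\begin{equation}\label{fay}
K(F;p,q)=K(U;p,q)-k(p)\,\Gamma^{-1}\ell(q).
\end{equation}

{\bf Remark:} Suppose that $F$ is a modification of a bundle $W$ which is not
acyclic. Construct $U$ from $W$ as in Lemma \ref{L:model}, away from the points
where $F\ne W$. The germs for $(F,U)$ are then those for $(F,W)$, followed by
$h^0(W)$ further germs $u_j$ and $h^1(W)$ further germs $x_i$. By Lemma
\ref{L:ML} for $W$ and $W^\dagger$, the further entries of $k$ and $\ell$ form
bases $\mathbf s$ of $H^0(W)$ and $\boldsymbol\eta$ of $H^0(W^\dagger)$. Taking
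$v=u_j$ and $h=0$ in the lemma gives $\Gamma_{ij}=\langle\ell_i,u_j\rangle$. So
$\Gamma$ has the bordered form
\[
\Gamma=\begin{bmatrix}\Gamma'&-\langle\mathbf x,\mathbf s\rangle\\
\langle\boldsymbol\eta,\mathbf u\rangle&0\end{bmatrix},
\]
where $\mathbf x$, $\mathbf u$ are the germs for $(F,W)$. With this matrix,
\eqref{fay} is the Fay identity based at a bundle $W$ with nonzero cohomology.

\section{The interpolation problem for arbitrary vector bundles}\label{S:int}

Let $V$ and $W$ be vector bundles of rank $r$. The complete zero-pole structure
at $z$ of a generically invertible meromorphic map $T\colon V\to W$ is the
module $TV_z$. It records the multiplicities, the null and pole chains, and
their coupling. Accordingly, a {\it zero-pole data set} $\omega$ is an
arbitrary modification $W_\omega$ of $W$. Its {\it nodes} are the points where
$W_\omega\ne W$. We consider the following problem.

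\smallskip
\noindent(INT) {\it Decide whether there is a meromorphic map $T\colon V\to W$
with $TV_z=(W_\omega)_z$ for all $z$, and construct it when it exists.}
\smallskip

In other words, $T$ is to be an isomorphism of $V$ onto $W_\omega$. It is
observed in \cite[\S3]{BV} that the problem treated there is of this form.

We next describe the auxiliary divisors. Let $D$ be an effective divisor of
degree $m$, put $L(D)=H^0(\cO_X(D))\subset\cM(X)$, and suppose that
$h^0(D)\ge2$. A holomorphic map $\pi\colon X\to Y$ of degree $n\ge2$ onto a
compact Riemann surface is a {\it covering associated with $D$} if
$L(D)\subset\cM(Y)$. Such coverings correspond to the proper subfields of
$\cM(X)$ containing $L(D)$, so there are only finitely many.

Let $D_\pi$ be the largest divisor on $Y$ with $\pi^*D_\pi\le D$. Then
$L(D_\pi)=L(D)$, so $d=\deg D_\pi\ge1$. By maximality, $\cO_Y(D_\pi)$ is a
subbundle of $\pi_*\cO_X(D)$. We put
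\begin{equation}\label{G}
G_\pi=\big(\pi_*\cO_X(D)/\cO_Y(D_\pi)\big)\otimes\cO_Y(D_\pi).
\end{equation}
The quotient here has rank $n-1$ and Euler characteristic
$(m+1-g)-(d+1-g_Y)$, where $g_Y$ is the genus of $Y$. Therefore
\begin{equation}\label{degG}
\deg G_\pi=m-g-1+2g_Y+(n-2)(g_Y+d-1).
\end{equation}

\begin{definition}
An effective divisor $D$ is a {\it test divisor} if $h^0(D)\ge2$ and
$\mu_{\max}(G_\pi)>0$ for every covering $\pi$ associated with $D$.
\end{definition}

By \eqref{degG}, {\it every effective divisor of degree at least $g+2$ is a
test divisor}. So is every $D$ for which $L(D)$ generates $\cM(X)$.

Given $V$, $W$ and $\omega$, we make the following choices.
\begin{enumerate}
\item Effective divisors $A$ and $B$ with $h^0(V(-A))=0$ and $h^1(V(B))=0$. It
suffices that $\deg A>\mu_{\max}(V)$ and $\deg B>2g-2-\mu_{\min}(V)$.
\item An acyclic modification $V^\natural\subset V(B)$ and an acyclic
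modification $U$ of $W$.
\item A test divisor $D$ and a point $q$ of $D$.
\end{enumerate}
For acyclic $V$ and $W$ one takes $A=B=0$, $V^\natural=V$ and $U=W$. Put
\[
Z=A+B+2D,\qquad F=W_\omega(-A),
\]
and form $k$, $\ell$ and $\Gamma$ for the pair $(F,U)$ by \eqref{Gamma}.

The role of the prescribed value is played by a family $Q$ of holomorphic germs
of maps $V\to W_\omega$ at the points of $Z$, extended by zero. We say that $T$
{\it agrees with $Q$ along $Z$} if $T-Q$ vanishes on $Z$, multiplicities
included. If $Z$ avoids the nodes, this just prescribes finitely many Taylor
coefficients of $T\colon V\to W$.

\begin{theorem}\label{T:main}
Let $V$, $W$ and $\omega$ be arbitrary, and suppose that $Q(q)$ is invertible.
Then {\rm(INT)} has a solution agreeing with $Q$ along $Z$ if and only if the
following conditions hold.
\begin{enumerate}
\item[(i)] $\deg W_\omega=\deg V$, and $\Gamma$ is injective.
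\item[(ii)] For each $s$ in a basis of $H^0(V(B+D))$, the system
\begin{equation}\label{system}
\Gamma c=\langle\ell,Qs\rangle,\qquad \big(C(Qs)-kc-Qs\big)\big|_D=0
\end{equation}
has a solution $c$. The expression in parentheses lies in $F$ by the first
equation, and its restriction is taken in $F/F(-D)$.
\end{enumerate}
The solution is then unique. With $K_F$ as in \eqref{KF}, it equals
\begin{equation}\label{solution}
T(p)=\Big[\sum_{z\in Z}\Res_{y=z}K_F(p,y)\,Q(y)\,K(V^\natural;y,q)\Big]
K(V^\natural;p,q)^{-1}.
\end{equation}
\end{theorem}

All the ingredients come from two Cauchy kernels, since a basis of
$H^0(V(B+D))$ is obtained by applying the operator $C$ of $V^\natural$ to a
basis of $V(B+D)/V^\natural$. Condition (ii) is linear in the jet of $Q$ along
$Z$. So if no normalization is prescribed, (INT) is solvable exactly when (i)
holds and $\det Q(q)$ does not vanish identically on the vector space of
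solutions of (ii).

For acyclic bundles the derivatives of $Q$ can be eliminated.

\begin{corollary}\label{C:acyclic}
Let $V$ and $W$ be acyclic, let $\omega$ be arbitrary, and form $k$, $\ell$,
$\Gamma$ for $(W_\omega,W)$. Let $D=q^1+\dots+q^m$ be a test divisor consisting
of distinct points which are not nodes. Let $Q_i$ be linear maps between the
fibers of $V$ and $W$ at $q^i$, with $Q_1$ invertible. Then {\rm(INT)} has a
solution with $T(q^i)=Q_i$ for all $i$ if and only if $\Gamma$ is square and
invertible and
\begin{equation}\label{finitefay}
Q_i\,K(V;q^i,q^j)=\big[K(W;q^i,q^j)-k(q^i)\Gamma^{-1}\ell(q^j)\big]Q_j
\qquad(i\ne j).
\end{equation}
The solution is given by \eqref{BVformula} with $q=q^1$ and $Q=Q_1$.
\end{corollary}

In genus zero a single point is a test divisor. Then \eqref{finitefay} is
empty, and we recover the criterion of \cite{BGR}. In any genus, the map
\eqref{BVformula} sends $V$ into $W_\omega$ wherever $K(V;\cdot,q)^{-1}$ is
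holomorphic. The residue conditions of \cite{BV} express its regularity at the
remaining points, provided these are simple poles and are not nodes. Corollary
\ref{C:acyclic} requires no information about those points.

The proofs need two preliminary results. Let $V$ and $F$ be any bundles. Call a
repartition $Q$ of $V^\vee\otimes F$ {\it $D$-compatible} if, for every
$s\in H^0(V(D))$, there is an $h\in\cM(F)$ with $h-Qs\in F(-D)$.

\begin{lemma}\label{L:values}
Let $V$ and $F$ be acyclic, and let $D=q^1+\dots+q^m$ with distinct points.
Linear maps $Q_i$ between the fibers at the $q^i$ satisfy
\begin{equation}\label{intertwine}
Q_i\,K(V;q^i,q^j)=K(F;q^i,q^j)\,Q_j\qquad(i\ne j)
\end{equation}
if and only if they are the values of a $D$-compatible family of holomorphic
germs at the points of $D$.
\end{lemma}

\begin{proof}
The space $H^0(V(D))$ is spanned by the sections $s=K(V;\cdot,q^j)e$, with $e$
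in the fiber at $q^j$. Let $Q$ be a family of holomorphic germs with values
$Q_i$. The only $h$ with $h-Qs\in F$ is $h=K(F;\cdot,q^j)Q_je$. For $i\ne j$,
the vanishing of $h-Qs$ at $q^i$ is \eqref{intertwine}. In local frames at
$q^j$, write
\[
K(V;\cdot,q^j)=t^{-1}I+a_j+O(t),\qquad K(F;\cdot,q^j)=t^{-1}I+b_j+O(t).
\]
The vanishing of $h-Qs$ at $q^j$ says that $Q'(q^j)=b_jQ_j-Q_ja_j$. This can
always be achieved by the choice of the germ.
\end{proof}

\begin{proposition}\label{P:extension}
Let $D$ be a test divisor, and suppose that $h^1(V)=0$ and $h^0(F)=0$. If $Q$
is a $D$-compatible repartition of $V^\vee\otimes F$, then there is a
meromorphic map $T\colon V\to F$ such that $T-Q_z$ maps $V(D)_z$ into $F(-D)_z$
for every $z$.
\end{proposition}

\begin{proof}
Define a modification $N$ of $V\oplus F$ by
\[
N_z=\{(v,w)\colon v\in V(D)_z,\ w-Q_zv\in F(-D)_z\}.
\]
It fits into an exact sequence
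\begin{equation}\label{N}
0\to F(-D)\to N\to V(D)\to0 .
\end{equation}
By compatibility, every global section of $V(D)$ lifts to $N$. The lift is
unique because $h^0(F(-D))=0$. A splitting of \eqref{N} has the form
$v\mapsto(v,Tv)$ with $T$ as required, so we must show that \eqref{N} splits.

{\it Step 1: a splitting on projective space.} Let
$\varphi\colon X\to\mathbf P$ be the finite map defined by $L(D)$. Then
$\varphi^*\cO(1)=\cO_X(D-D_0)$, where $D_0\ge0$ is the base divisor. The sheaf
$\cF=\varphi_*(V(D))$ is supported on a curve, and
$H^1(\cF(-1))=H^1(V(D_0))=0$. Thus $\cF$ is $0$-regular, meaning that
$H^i(\cF(-i))=0$ for $i>0$. A $0$-regular sheaf is globally generated
\cite[Lecture 14]{Mumford}, so we have an exact sequence
\[
0\to M\to H^0(\cF)\otimes\cO_{\mathbf P}\to\cF\to0 .
\]
Its cohomology sequence gives $H^i(M(1-i))=0$ for $i>0$. Hence $M(1)$ is
globally generated as well.

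Lifting sections defines a map $H^0(\cF)\otimes\cO_{\mathbf P}\to\varphi_*N$,
which sends $M$ into $\varphi_*(F(-D))$. This map vanishes on $M$, because
\[
H^0\big(\varphi_*(F(-D))(1)\big)=H^0(F(-D_0))=0 .
\]
We obtain a splitting $\sigma\colon\varphi_*(V(D))\to\varphi_*N$. On
meromorphic sections it has the form $\sigma(v)=(v,\tau v)$, where
$\tau\colon\cM(V)\to\cM(F)$ commutes with multiplication by every function in
$L(D)$.

{\it Step 2: the field of linearity.} The meromorphic functions which commute
with $\tau$ form a field containing $L(D)$. It is therefore $\cM(Y)$ for a
finite map $\pi\colon X\to Y$, and $\varphi=\psi\circ\pi$ with $\psi$ finite.
For an affine open set $\Omega\subset\mathbf P$, the set $\psi^{-1}\Omega$ is
affine. The map $\sigma$ takes sections of $V(D)$ over $\varphi^{-1}\Omega$ to
sections of $N$, and is linear over $\cO_Y(\psi^{-1}\Omega)$. Hence $\sigma$ is
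a morphism $\pi_*(V(D))\to\pi_*N$ of bundles on $Y$. If $\deg\pi=1$, we are
done.

{\it Step 3: $\pi$ has degree one.} Otherwise $\pi$ is a covering associated
with $D$. For local sections $a$ of $\pi_*\cO_X(D)$, $f$ of $\cO_Y(D_\pi)$ and
$v$ of $\pi_*V$, consider
\[
f\sigma(av)-a\sigma(fv)=\big(0,\ f\,(\tau(av)-a\tau v)\big).
\]
The poles of $a$ and $f$ on $X$ are bounded by $D$. So $av$ and $fv$ lie in
$\pi_*(V(D))$, and the left side lies in $\pi_*(N(D))$. Its first component is
zero, so by \eqref{N} it lies in $\pi_*F$. The expression is $\cO_Y$-linear in
each of $a$, $f$, $v$, and it vanishes when $a$ is a section of $\cO_Y(D_\pi)$.
It thus defines a morphism
\[
\beta\colon G_\pi\otimes\pi_*V\to\pi_*F .
\]
Since $D$ is a test divisor, $G_\pi$ has a semistable subbundle $G'$ of
positive slope. By \eqref{slopes} on $Y$,
\[
\mu_{\min}(G'\otimes\pi_*V)>g_Y-1\ge\mu_{\max}(\pi_*F),
\]
so $\beta$ vanishes on $G'\otimes\pi_*V$. A nonzero meromorphic section of $G'$
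is represented by a function $a\in\cM(X)\setminus\cM(Y)$. We have just shown
that $a$ commutes with $\tau$, which contradicts the definition of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:ML}, $\Gamma$ is injective if and only if $h^0(F)=0$. By the
same lemma, (ii) says that for each $s\in H^0(V(B+D))$ there is a global $h$
with $h-Qs\in F(-D)$. In other words, $Q$ is $D$-compatible for the bundles
$V(B)$ and $F$.

Let $T$ be a solution agreeing with $Q$ along $Z$. Then $W_\omega\cong V$ and
$F\cong V(-A)$, which gives (i). For $s\in H^0(V(B+D))$ we have
\[
Ts-Qs\in W_\omega(B+D-Z)=F(-D).
\]
This gives (ii), and shows that $Ts$ is given by \eqref{cauchyformula} with
$v=Qs$. The columns of $K(V^\natural;\cdot,q)$ are sections of
$V^\natural(q)\subset V(B+D)$. They are generically independent, since the
residue at $q$ is the identity. Taking these columns for $s$ proves
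\eqref{solution}, and hence uniqueness.

Conversely, assume (i) and (ii). Proposition \ref{P:extension}, applied to
$V(B)$ and $F$, gives a meromorphic map $T$ such that $T-Q$ sends $V$ into
$W_\omega(-Z)$ at every point. Thus $T\colon V\to W_\omega$ is holomorphic and
agrees with $Q$ along $Z$. Its determinant is a section of a line bundle of
degree zero and is nonzero at $q$. It therefore vanishes nowhere, and $T$ is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:acyclic}]
Take $A=B=0$, $V^\natural=V$ and $U=W$. Since $\chi(W_\omega)=n_\infty-n_0$ and
$\chi(V)=0$, condition (i) says that $\Gamma$ is square and invertible. Assume
this. By \eqref{fay} and Lemma \ref{L:values}, equations \eqref{finitefay} hold
exactly when the $Q_i$ are the values of a family $Q$ satisfying (ii). In
\eqref{solution} only the point $q$ contributes, and the residue there is
$K_F(p,q)Q(q)$.
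\end{proof}

\section{Necessity of the condition on the divisor}\label{S:converse}

We now show that Theorem \ref{T:main} fails for every nonzero effective divisor
which is not a test divisor. It fails already for acyclic bundles and the empty
data set, even if one asks only whether some solution exists. In genus zero
every nonzero effective divisor is a test divisor, so we assume $g\ge1$.

\begin{theorem}\label{T:converse}
Let $g\ge1$, and let $D$ be a nonzero effective divisor which is not a test
divisor. Then there are two nonisomorphic acyclic bundles of the same rank and,
between them, a $D$-compatible family of invertible holomorphic germs at the
points of $D$.
\end{theorem}

We use the following theorem of Faltings \cite{Faltings}. {\sl For every
semistable bundle $H$ on a compact Riemann surface there is a nonzero bundle
$P$ such that $P\otimes H$ is acyclic.} We need only the case $\deg H=0$. In
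that case, in genus $0$ or $1$, the classifications of Grothendieck and Atiyah
show that a line bundle $P$ suffices.

\begin{lemma}\label{L:P}
Let $H$ be a bundle on a compact Riemann surface $Y$ with $\mu_{\max}(H)\le0$.
There is a stable bundle $P$ of slope $g_Y-1$ such that
$h^0(P\otimes H)=h^0(P^\dagger\otimes H)=0$.
\end{lemma}

\begin{proof}
Suppose that $\deg H<0$. Let $H'\ne H$ be the largest subbundle of degree zero,
possibly $H'=0$. Enlarge $H$ to $H^+$ by allowing a simple pole at one point,
in one direction not contained in $H'$. Then $H'$ is still a subbundle of
$H^+$. If $S\subset H^+$ had positive degree, then $S\cap H$ would have
nonnegative degree and so would lie in $H'$. This would force $S\subset H'$,
which is impossible. Hence $\mu_{\max}(H^+)\le0$.

Repeating this step, we embed $H$ in a semistable bundle $H_1$ of degree zero.
Choose $P\ne0$ such that $P\otimes(H_1\oplus H_1^\vee)$ is acyclic. By
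Riemann--Roch, $P$ is semistable of slope $g_Y-1$, and a stable subbundle of
the same slope has the same property. So we may take $P$ stable. Then
$h^0(P\otimes H_1)=0$ and $h^0(P^\dagger\otimes H_1)=h^1(P\otimes H_1^\vee)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Suppose first that $h^0(D)=1$. Adding general points, we find $D'\ge D$ of
degree $g$ with $h^0(D')=1$. For distinct points $\lambda,\mu$ outside $D'$,
the line bundles $V=K_X(\mu-D')$ and $W=K_X(\lambda-D')$ are acyclic. They are
not isomorphic, since $g\ge1$. By the residue theorem a section of $V(D)$ has
no pole at $\mu$, so it is also a section of $W(D)$. Thus $Q=1$ is
$D$-compatible.

From now on let $h^0(D)\ge2$. Let $\pi\colon X\to Y$ be an associated covering
for which $G=G_\pi$ satisfies $\mu_{\max}(G)\le0$. By \eqref{degG} we have
$g\ge m-1+2g_Y>g_Y$. Let $R$ be the ramification divisor, so that
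$K_X=\pi^*K_Y(R)$.

{\it Step 1: two acyclic bundles.} Let $d=\deg D_\pi$. Choose
$E=e_1+\dots+e_{2d}$ on $X$ such that the points $y_i=\pi(e_i)$ are distinct
and lie outside $\pi(D+R)$. Put
\[
E_Y=y_1+\dots+y_{2d},\qquad \xi=\cO_Y(E_Y-2D_\pi),
\]
so that $\deg\xi=0$. Let $P$ be the bundle given by Lemma \ref{L:P} for
\[
H=\cO_Y\oplus\xi^{-1}\oplus G\oplus(G\otimes\xi),
\]
and let $\rho$ be its rank. Define modifications of $\pi^*P$ by
\[
V'=\pi^*P(R+E-D-\pi^*D_\pi),\qquad
W'=\pi^*P(\pi^*E_Y-E+D-\pi^*D_\pi).
\]
Then $V'^\dagger=\pi^*(P^\dagger)(D+\pi^*D_\pi-E)$. The projection formula and
\eqref{G} give exact sequences
\begin{gather*}
0\to P(E_Y)\to\pi_*(W'(E))\to P\otimes G\otimes\xi\to0,\\
0\to P^\dagger(2D_\pi)\to\pi_*(V'^\dagger(E))\to P^\dagger\otimes G\to0 .
\end{gather*}
The bundles on the right have no nonzero sections. So all sections of $W'(E)$
and $V'^\dagger(E)$ are pulled back from the bundles on the left. Such a
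pullback vanishes at $e_i$ only if the original section vanishes at $y_i$.
Hence
\[
h^0(W')=h^0(P)=0,\qquad h^1(V')=h^0(P^\dagger\otimes\xi^{-1})=0 .
\]
By Lemma \ref{L:model}, there are acyclic modifications $V\subset V'$ and
$W\supset W'$ which agree with $V'$ and $W'$ near $D+\pi^*E_Y$.

We can also arrange that the line bundle $L=\det W\otimes(\det V)^{-1}$ has the
following property:
\begin{equation}\label{generic}
\parbox{0.8\textwidth}{$L$ is nontrivial, and $L(\rho E)$ is not represented by
an effective divisor supported on $D$.}
\end{equation}
Indeed, move $e_1$ to a nearby point $e$, keeping $P$ and the modifications of
Lemma \ref{L:model} fixed. The bundles $V$ and $W$ remain acyclic by
semicontinuity. The classes of $L$ and $L(\rho E)$ are translated by
$\rho(\pi^*\pi_*-j)(e-e_1)$, with $j=2$ and $j=1$ respectively. The
endomorphism $\pi^*\pi_*$ of the Jacobian of $X$ has image of dimension
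$g_Y<g$, so $\rho(\pi^*\pi_*-j)\ne0$. Since the curve generates its Jacobian,
both translations are nonconstant in $e$. Condition \eqref{generic} excludes
only finitely many classes, so it holds for a suitable $e$. We keep the
notation $E$, $E_Y$, $\xi$, $V$, $W$ for this choice.

{\it Step 2: the trace.} Summation over the sheets of $\pi$ is an
$\cM(Y)$-linear map
\[
\Tr\colon\cM(\pi^*P)\to\cM(P)\subset\cM(\pi^*P),
\]
which sends $\pi_*(\pi^*P(R))$ into $P$. We have
$V(D)\subset\pi^*(P(E_Y-D_\pi))(R)$ and $V(\pi^*D_\pi)\subset V(D)$. Therefore
\begin{align}
\Tr\pi_*(V(D))&\subset P(E_Y-D_\pi)\subset\pi_*(W(E-D)),\label{tr1}\\
\Tr\pi_*V&\subset P\otimes\xi\subset\big(\pi_*(W(E))\big)(-2D_\pi).\label{tr2}
\end{align}
Near $e_i$ we have $W=\pi^*P$ and $V=W(E)$. Near the other points above $y_i$
we have $V=\pi^*P$. If $v$ is a section of $\pi_*V$ near $y_i$, then near $e_i$
the difference $\Tr v-v$ is the sum of the other branches of $v$, which are
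holomorphic. Thus
\begin{equation}\label{tr3}
\Tr v-v\in W_{e_i}.
\end{equation}

Let $V_1\subset V\oplus W(E)$ be the sheaf of pairs $(v,w)$ such that
$w-v\in W_{e_i}$ at each $e_i$. It is an extension
\begin{equation}\label{V1}
0\to W\to V_1\to V\to0,
\end{equation}
so it is acyclic, and it coincides with $V\oplus W$ near $D$. By \eqref{tr1}
and \eqref{tr3}, the global sections of $V_1(D)$ are the pairs $(v,\Tr v+w)$
with $v\in H^0(V(D))$ and $w\in H^0(W(D))$. Near $D$, the term $\Tr v$ lies in
$W(-D)$. So the identity germs at the points of $D$ form a $D$-compatible
family from $V_1$ to $V\oplus W$, with $h=(v,w)$. If $V_1\not\cong V\oplus W$,
the theorem is proved.

{\it Step 3: the split case.} Suppose that $V_1\cong V\oplus W$. Apply
$\Hom(V,\cdot)$ to \eqref{V1} and count dimensions. It follows that
$\Hom(V,V_1)\to\Hom(V,V)$ is onto, so \eqref{V1} splits. Hence there is a
holomorphic map $T\colon V\to W(E)$ with $Tv-v\in W_{e_i}$ for all
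$v\in V_{e_i}$. It is invertible at the $e_i$. Its determinant is therefore a
nonzero section of $L(\rho E)$, and has $2d\rho$ zeros.

Put $\tau=T-\Tr$. By \eqref{tr1} and \eqref{tr3}, $\tau$ maps $\pi_*V$ into
$\pi_*W$, and $H^0(V(D))$ into $H^0(W(D))$. Moreover, for $s\in H^0(V(D))$ the
difference $\tau s-Ts$ lies in $W(-D)$ near $D$. So the germs of $T$ at the
points of $D$ form a $D$-compatible family from $V$ to $W$. These bundles are
not isomorphic, by \eqref{generic}. It remains to prove that $T$ is invertible
at the points of $D$.

We claim that $\tau\colon\pi_*V\to\pi_*W$ is injective. Suppose that its kernel
$S$ is nonzero. Both bundles are acyclic, hence semistable of slope $g_Y-1$, so
$S$ is a subbundle of that slope. On $S$ the map $\Tr$ coincides with the
injective map $T$. By \eqref{tr2} it embeds $S$ in $P\otimes\xi$, which is
stable of the same slope. Hence $S$ has rank $\rho$.

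By \eqref{tr2} again, the map $\pi_*T\colon\pi_*V\to\pi_*(W(E))$ vanishes along
$2D_\pi$ on the subbundle $S$. Its determinant therefore vanishes along
$2\rho D_\pi$, a divisor of degree $2d\rho$. The order of $\det\pi_*T$ at a
point of $Y$ is the sum of the orders of $\det T$ in the fiber. So all $2d\rho$
zeros of $\det T$ lie above $D_\pi$, and hence in the support of $D$. This
contradicts \eqref{generic} and proves the claim.

Finally, by acyclicity, principal parts identify $H^0(V(D))$ with $V(D)/V$ and
$H^0(W(D))$ with $W(D)/W$. Under these identifications $\tau$ becomes the map
induced by $T$. That map is injective, hence bijective. So $T$ is invertible at
each point of $D$.
\end{proof}

\section{Values of the Cauchy kernel as invariants of a bundle}\label{S:values}

Combining the two preceding sections gives the following descriptions of test
divisors.

\begin{corollary}\label{C:invariants}
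Let $g\ge1$. For a nonzero effective divisor $D$, the following are equivalent.
\begin{enumerate}
\item[(a)] $D$ is a test divisor.
\item[(b)] The criterion of Theorem \ref{T:main}, formed with $D$, is valid for
all bundles and all data.
\item[(c)] For all bundles $V_1$, $V_2$ with $h^1(V_1)=h^1(V_2)=0$, the map
\[
H^0(V_1(D))\otimes H^0(V_2(D))\to H^0(V_1\otimes V_2(2D))
\]
is surjective.
\end{enumerate}
If $D=q^1+\dots+q^m$ with distinct points, they are also equivalent to the
following.
\begin{enumerate}
\item[(d)] Two acyclic bundles $V$ and $F$ are isomorphic whenever there are
invertible maps $Q_i$ between their fibers at the $q^i$ such that
\[
K(F;q^i,q^j)=Q_i\,K(V;q^i,q^j)\,Q_j^{-1}\qquad(i\ne j).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems \ref{T:main} and \ref{T:converse} give the equivalence of (a) and (b).
Together with Lemma \ref{L:values}, they also give the equivalence of (a) and
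(d).

For (c), put $V=V_1$ and $F=V_2^\dagger$. Consider the repartitions of
$V^\vee\otimes F$, modulo the global ones and those mapping $V(D)$ into
$F(-D)$. They form the space
\[
\Ext^1(V(D),F(-D))=H^0(V\otimes F^\dagger(2D))^* .
\]
By Serre duality, $Q$ is $D$-compatible if and only if
$\langle\eta,Qs\rangle=0$ for all $s\in H^0(V(D))$ and
$\eta\in H^0(F^\dagger(D))$. So (c) is equivalent to the conclusion of
Proposition \ref{P:extension} for all $V$ and $F$. That conclusion follows from
(a). It also implies (b), being the only property of $D$ used in the proof of
Theorem \ref{T:main}.
\end{proof}

\begin{corollary}
Let $g\ge1$. Every effective divisor of degree at least $g+2$ has the
properties of Corollary \ref{C:invariants}. No divisor with $h^0(D)\le2$ has
them. In particular, a general set of at most $g+1$ points does not.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{degG}, and the case $h^0(D)=1$ is
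excluded by definition. If $h^0(D)=2$, then $L(D)$ defines a map
$\pi\colon X\to\mathbf P^1$, of degree at least two because $g\ge1$. Here
$\cO(D_\pi)=\cO(1)$, so \eqref{G} gives $h^0(G_\pi(-1))=h^0(D)-2=0$. By
\eqref{slopes}, $\mu_{\max}(G_\pi)\le0$.
\end{proof}

For special divisors the answer depends on the geometry of $X$, as the
following examples show.
\begin{enumerate}
\item Suppose that $L(D)$ generates $\cM(Y)$, where $X\to Y$ has degree two.
Then $G_\pi$ is a line bundle. By \eqref{degG}, $D$ is a test divisor if and
only if $\deg D\ge g+2-2g_Y$.
\item Let $X$ be hyperelliptic. A divisor with $\deg D\le g+1$ and $h^0(D)\ge3$
is special, so the hyperelliptic covering is associated with it, and
$\deg G_\pi\le0$. Thus the test divisors are exactly the effective divisors of
degree at least $g+2$.
\item Let $\pi\colon X\to\mathbf P^1$ have prime degree, and write
$\pi_*\cO_X=\cO\oplus\bigoplus_i\cO(-b_i)$ with $b_1\le b_2\le\cdots$. Let $D$
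be a sum of $a\ge1$ fibers. If $a\ge b_1$, then $L(D)$ generates $\cM(X)$. If
$a<b_1$, then $\pi$ is the only associated covering, and
$G_\pi=\bigoplus_i\cO(2a-b_i)$. So $D$ is a test divisor if and only if
$2a>b_1$. This is about half the number of fibers needed for $|D|$ to be
birational.
\end{enumerate}

{\bf Remark:} It is suggested in \cite{BV} that the values $K(V;q^i,q^j)$ might
serve as affine coordinates on the complement of the theta divisor. Corollary
\ref{C:invariants} determines when they separate isomorphism classes in all
ranks. We do not address whether they then define a closed embedding of the
moduli space.

\end{document}
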